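\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\irn}{\int_{\rn}}
\newcommand{\SN}{\mathfrak{S}_N}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The Sobolev constant for antisymmetric functions]
{The best constant in the Sobolev inequality for antisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sobolev inequality in $\R^{dN}$ improves when it is restricted to functions that are antisymmetric in $N$ points of $\R^d$. If $d=1$, the best constant is multiplied exactly by $(N!)^{2/dN}$, the factor produced by $N!$ separated bubbles, and it is not attained.

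We show that this formula is false for every $d\geq5$ and all large $N$. For every $d$, the ratio between the true constant and the one given by the formula has a limit as $N\to\infty$. This limit is never smaller than $4/e^2$, and it tends to $4/e^2$ as $d\to\infty$. We also show that, for large $d$, the best constant is attained for most $N\leq d$, in the sense of logarithmic density.

The proofs combine a description of the loss of compactness with a dimension-free comparison between Sobolev and logarithmic Sobolev energies.
\end{abstract}

\maketitle

\section{Introduction}

We consider the critical minimization problem
\begin{equation}\label{problem}
S(d,N):=\inf\left\{\frac{\irn|\nabla u|^2}{\big(\irn|u|^p\big)^{2/p}}\;:\;u\in D^{1,2}(\rn)\smallsetminus\{0\},\ u\text{ antisymmetric}\right\},
\end{equation}
where $d\geq1$, $N\geq2$, $n:=dN\geq3$ and $p:=\frac{2n}{n-2}$. Points of $\rn$ are written as $x=(x_1,\ldots,x_N)$ with $x_i\in\R^d$. A function $u:\rn\to\R$ is \emph{antisymmetric} if it is multiplied by $-1$ whenever two of the $x_i$ are exchanged.

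The number $S(d,N)$ is the best constant in the Sobolev inequality for the wave functions of $N$ spinless fermions in $\R^d$. A minimizer, if there is one, is a multiple of a least energy antisymmetric solution to the Yamabe equation
\begin{equation}\label{yamabe}
-\Delta u=|u|^{p-2}u,\qquad u\in D^{1,2}(\rn).
\end{equation}
Let $S_n$ be the best constant without symmetries, computed by Aubin and Talenti \cite{aubin,talenti}. Placing a bubble of the appropriate sign at each point of a free orbit of the permutation group gives
\begin{equation}\label{bubbles}
S(d,N)\leq (N!)^{2/n}S_n.
\end{equation}

Inequalities of Hardy and Sobolev type for antisymmetric functions were studied by Hoffmann-Ostenhof and Laptev \cite{hl} for $d=1$, and by the same authors with Shcherbakov \cite{hls} for particles in $\R^d$. As far as we know, the constant on the right-hand side of \eqref{bubbles} originates in \cite{hls}. It is the correct one if $d=1$. Indeed, an antisymmetric function then vanishes on the hyperplanes $x_i=x_j$, and one applies the usual Sobolev inequality in each of the $N!$ chambers that they bound. It is also correct if $N=2$, as one sees by considering $u^+$ and $u^-$. In both cases $S(d,N)$ is not attained, because an extremal for $S_n$ has no zeros.

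This argument is not available if $d\geq2$ and $N\geq3$. The sets $x_i=x_j$ no longer disconnect $\rn$, and an antisymmetric function may have only two nodal domains; see \cite{ceperley}. The oriented volume of the simplex with vertices $x_1,\ldots,x_{d+1}$ is an example. So one is led to ask whether \eqref{bubbles} is always an equality, how $S(d,N)$ behaves for large $N$, and whether it is ever attained. We answer these three questions. Set
$$\sigma(d,N):=\frac{S(d,N)}{(N!)^{2/n}S_n}\in(0,1].$$

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{itemize}
\item[$(i)$] For every $d\geq1$ the limit $\sigma_d:=\lim_{N\to\infty}\sigma(d,N)$ exists, and
$$\lim_{N\to\infty}\frac{S(d,N)}{N^{1+2/d}}=\frac{\pi d}{2}\,e^{1-2/d}\,\sigma_d .$$
\item[$(ii)$] There is $N_0$ such that $\sigma(d,N)<1$ for all $d\geq5$ and $N\geq N_0$. Moreover, $\sigma_d<1$ for all $d\geq5$.
\item[$(iii)$] There is an absolute constant $C$ such that
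$$\sigma(d,N)\geq\frac{4}{e^2}\,e^{-C/n}\qquad\text{for all }d\text{ and }N.$$
The factor $4/e^2$ is optimal. In fact, $\sigma_d=\frac4{e^2}+O\big(\frac{\log d}{d}\big)$ as $d\to\infty$.
\end{itemize}
\end{theorem}

A specific pair for which \eqref{bubbles} is strict is $(d,N)=(12,13)$; see \eqref{eq:example}.

Strict inequality in \eqref{bubbles} does not by itself yield a minimizer. All orbits of the permutation group are finite, and a minimizing sequence may concentrate along an orbit of any type. This corresponds to the particles splitting into clusters. Our second result says that, in high dimensions, splitting is exceptional over a long range of values of $N$.

\begin{theorem}\label{thm:attained}
Let $d\geq2$ and let $\mathcal E_d$ be the set of all $N\geq2$ for which $S(d,N)$ is not attained. There is an absolute constant $C$ such that
$$\sum_{N\in\mathcal E_d,\ N\leq\binom{d+j}{j}}\frac1N\;\leq\; Cj\qquad\text{for every integer }j\geq1.$$
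\end{theorem}

The sum of $1/N$ over all $2\leq N\leq\binom{d+j}j$ is at least $j\log(d/j)-1$. Thus, if $d\to\infty$ and $j/d\to0$, the logarithmic density of $\mathcal E_d$ in this range tends to zero. In particular, there are infinitely many pairs $(d,N)$ for which \eqref{problem} has a minimizer.

Let us describe the method. To rule out splitting we must compare the least energies for different subgroups of permutations, none of which is known. We therefore introduce an auxiliary problem, given by the logarithmic Sobolev inequality, whose infimum is additive over clusters. We prove that it determines the Sobolev energy up to a factor that does not depend on $n$; see Theorem \ref{thm:comparison}. We then estimate the auxiliary infimum from below through the heat kernel, and from above with a free Fermi gas. The kinetic energy of this gas suffices for $d\geq6$. For $d=5$ we also need a bound for its entropy.

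We do not know whether \eqref{bubbles} is an equality for all $N$ when $d=2,3,4$. In these dimensions our results give only $4/e^2\leq\sigma_d\leq1$. We also leave open the exact value of $\sigma_d$ for $d\geq5$, and whether $S(d,N)$ is attained for infinitely many $N$ when $d$ is fixed.

Some related results should be mentioned. The large $N$ behavior of the fermionic many-particle Hardy constant was found by Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite{fhls} for $d\geq3$; see \cite{schulz} for $d=2$. The competition between separated bubbles and a Fermi gas is familiar from the Lieb--Thirring inequalities, where Glaser, Grosse and Martin \cite{ggm} used spherical harmonics to improve on the one-bubble value in high dimensions. Equivariant minimizers for other finite groups were obtained by Clapp, Pistoia and Weth \cite{cpw} from the interaction of distant bubbles. Entropic uncertainty for odd functions was considered by Salcedo \cite{salcedo}.

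Section \ref{sec:setting} contains the variational setting and the analysis of minimizing sequences. The auxiliary problem is introduced in Section \ref{sec:aux} and estimated in Section \ref{sec:estimates}. Theorems \ref{thm:main} and \ref{thm:attained} are proved in Section \ref{sec:proofs}.

\section{The antisymmetric variational setting}\label{sec:setting}

The permutation group $\SN$ acts isometrically on $\rn=(\R^d)^N$. Given a partition of $\{1,\ldots,N\}$ into blocks, the permutations that preserve every block form a \emph{Young subgroup}. If $H$ is a Young subgroup, we call $u$ \emph{$H$-antisymmetric} if
$$u(gx)=\sgn(g)\,u(x)\qquad\text{for all }g\in H.$$
Let $D^{1,2}(\rn)^H$ be the space of such functions in $D^{1,2}(\rn)$. Averaging over $H$ shows that its smooth compactly supported elements are dense. We write $Q(u)$ for the quotient in \eqref{problem} and set
$$\mu(H):=\inf\big\{Q(u)^{n/2}:u\in D^{1,2}(\rn)^H\smallsetminus\{0\}\big\}.$$
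Thus $\mu(\SN)=S(d,N)^{n/2}$ and $\mu(\{1\})=S_n^{n/2}$. If $w\in D^{1,2}(\rn)^H$ is a nontrivial solution to \eqref{yamabe}, then
\begin{equation}\label{eq:solution}
\irn|w|^p=\irn|\nabla w|^2=Q(w)^{n/2}\geq\mu(H).
\end{equation}

\begin{lemma}\label{lem:upper}
\begin{itemize}
\item[$(a)$] If $H\subset G$ are Young subgroups, then $\mu(G)\leq[G:H]\,\mu(H)$.
\item[$(b)$] If there is a nonzero antisymmetric polynomial on $\rn$ of degree at most $\ell$, then
$$S(d,N)\leq\Big(1+\frac{2\ell}{n}\Big)\Big(1+\frac{2\ell}{n-2}\Big)S_n.$$
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$: Let $u\neq0$ be smooth, compactly supported and $H$-antisymmetric. Choose $\xi\in\rn$ such that $\xi_i=\xi_j$ exactly when $i$ and $j$ lie in the same block of $H$. The isotropy group of $\xi$ is $H$. If $g_1,\ldots,g_m$ represent the cosets in $G/H$, the function
\begin{equation}\label{eq:copies}
v(x):=\frac1{\sqrt m}\sum_{i=1}^m\sgn(g_i)\,u(g_i^{-1}x-R\xi)
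\end{equation}
is $G$-antisymmetric. For large $R$ its summands have disjoint supports, so $Q(v)=m^{2/n}Q(u)$.

$(b)$: We may assume that $\ell$ is the least degree of such a polynomial $P$. Its homogeneous components and its Laplacian are antisymmetric, so $P$ is homogeneous and harmonic, as observed in \cite{hl,hls}. Regarded as a function on the unit sphere $\mathbb S^n\subset\rn\times\R$, it is an eigenfunction of $-\Delta_{\mathbb S^n}$ with eigenvalue $\ell(\ell+n-1)$. The stereographic projection commutes with $\SN$. Conformal invariance and H\"older's inequality give
\begin{align*}
S(d,N)&\leq\Big(\ell(\ell+n-1)+\frac{n(n-2)}4\Big)\frac{\|P\|^2_{L^2(\mathbb S^n)}}{\|P\|^2_{L^p(\mathbb S^n)}}\\
&\leq\frac{(n+2\ell)(n-2+2\ell)}4\,|\mathbb S^n|^{2/n}.
\end{align*}
Since $S_n=\frac{n(n-2)}4|\mathbb S^n|^{2/n}$, the claim follows.
\end{proof}

Statement $(a)$ contains \eqref{bubbles}. For $d=12$ and $N=13$, the oriented volume of the simplex has degree $12$, and $(b)$ yields
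\begin{equation}\label{eq:example}
78\log\sigma(12,13)\leq78\log\Big(\frac{15}{13}\cdot\frac{89}{77}\Big)-\log 13!<22.46-22.55<0 .
\end{equation}

Next we identify the levels at which compactness can fail. We follow the scheme used for sign-equivariant minimizing sequences in \cite{clapp} and \cite[Section 3]{cpp}: the concentration points are moved to a fixed-point space, and the copies of the limit profile along their orbits are counted.

\begin{theorem}\label{thm:minimizing}
There is a Young subgroup $H$ such that $\mu(H)$ is attained and
$$\mu(\SN)=[\SN:H]\,\mu(H).$$
In particular, $S(d,N)$ is attained if
\begin{equation}\label{eq:binding}
\mu(\SN)<[\SN:H]\,\mu(H)\qquad\text{for every Young subgroup $H$ with two blocks.}
\end{equation}
\end{theorem}

\begin{proof}
Write $\mu:=\mu(\SN)$, and let $u_k$ be antisymmetric with $\irn|u_k|^p=\mu$ and $\irn|\nabla u_k|^2\to\mu$. The gradient of $Q$ at an antisymmetric function is antisymmetric. So, by Ekeland's variational principle, we may assume that
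\begin{equation}\label{eq:ps}
-\Delta u_k-|u_k|^{p-2}u_k\to0\qquad\text{in }D^{1,2}(\rn)'.
\end{equation}

We use the following fact \cite{lions,gerard}. If a bounded sequence $(u_k)$ in $D^{1,2}(\rn)$ does not tend to $0$ in $L^p(\rn)$, then there are $\varepsilon_k>0$ and $\xi^k\in\rn$ such that a subsequence of $\varepsilon_k^{(n-2)/2}u_k(\varepsilon_k\,\cdot+\xi^k)$ has a nonzero weak limit. Dilations preserve antisymmetry, so we may take $\varepsilon_k=1$.

Along a subsequence, each of the sequences $|\xi^k_i-\xi^k_j|$ is either bounded or divergent to $\infty$. Boundedness defines an equivalence relation on $\{1,\ldots,N\}$. Let $H$ be the corresponding Young subgroup. Replacing each $\xi_i^k$ by the average over its block changes $\xi^k$ by a bounded amount. Hence, along a further subsequence,
$$g\xi^k=\xi^k\ \text{ if }g\in H,\qquad |g\xi^k-\xi^k|\to\infty\ \text{ if }g\notin H,\qquad u_k(\cdot+\xi^k)\rightharpoonup w\neq0 .$$
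The function $w$ is $H$-antisymmetric and, by \eqref{eq:ps}, it solves \eqref{yamabe}.

The orbit of $\xi^k$ consists of $m:=[\SN:H]$ points if $k$ is large. For fixed $R$ the balls of radius $R$ about them are eventually disjoint, and $|u_k|$ is $\SN$-invariant. Therefore
$$\mu\geq m\liminf_{k\to\infty}\int_{B_R(\xi^k)}|u_k|^p\geq m\int_{B_R(0)}|w|^p .$$
Letting $R\to\infty$ and using \eqref{eq:solution} and Lemma \ref{lem:upper}$(a)$, we get
$$\mu\geq m\,Q(w)^{n/2}\geq m\,\mu(H)\geq\mu .$$
This proves the first statement.

If $H\neq\SN$, it is contained in a Young subgroup $G$ with two blocks. Lemma \ref{lem:upper}$(a)$ then gives $[\SN:G]\,\mu(G)\leq m\,\mu(H)=\mu$, so \eqref{eq:binding} fails.
\end{proof}

\section{An auxiliary logarithmic problem}\label{sec:aux}

We now allow any $d,N\geq1$, except where $\mu$ appears. Let $X^H$ be the set of compactly supported, Lipschitz, $H$-antisymmetric functions $u$ on $\rn$ with $\irn u^2=1$. Define
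$$h(u):=-\irn u^2\log u^2,\qquad F(u):=\frac1\pi\irn|\nabla u|^2+h(u)-n,$$
and set
$$a(H):=\inf_{u\in X^H}F(u),\qquad a(d,N):=a(\SN).$$
The logarithmic Sobolev inequality \cite{gross}, \cite[Theorem 8.14]{ll} states that $F(u)\geq0$ whenever $\irn u^2=1$, with equality for $e^{-\pi|x|^2/2}$. Radial truncations of this Gaussian show that $a(\{1\})=0$. In particular, $a(d,1)=0$. Minimizing $F$ over the dilations $\lambda^{n/2}u(\lambda\,\cdot)$ we obtain
\begin{equation}\label{eq:scaled}
a(H)=\inf_{u\in X^H}\Big[h(u)+\frac n2\log\Big(\frac2{\pi en}\irn|\nabla u|^2\Big)\Big].
\end{equation}

The next lemma rests on the usual tensorization of entropy. The averaging in $(c)$ is the one behind Han's inequalities \cite{han}.

\begin{lemma}\label{lem:properties}
\begin{itemize}
\item[$(a)$] If $H$ has two blocks, of sizes $m$ and $N-m$, then
$$a(H)=a(d,m)+a(d,N-m)\qquad\text{and}\qquad a(d,N)\leq a(H)+\log\binom Nm.$$
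\item[$(b)$] $a(d+1,N)\leq a(d,N)$.
\item[$(c)$] The sequence $a(d,N)/N$ is nondecreasing in $N$.
\end{itemize}
\end{lemma}

\begin{proof}
The functional $F$ is additive on products of normalized functions of disjoint sets of variables. This gives $a(H)\leq a(d,m)+a(d,N-m)$. It also gives $(b)$, on multiplying by a radially truncated Gaussian in the $N$ new coordinates. The construction \eqref{eq:copies} preserves the $L^2$-norm and the Dirichlet integral, and it adds $\log[G:H]$ to $h$. This gives the last inequality in $(a)$.

For $I\subset\{1,\ldots,N\}$, let $r_I\geq0$ be the function of $(x_i)_{i\in I}$ whose square is the marginal density of $u^2$. Suppose that $u$ is antisymmetric in these variables. Apply the definition of $a(d,|I|)$ to the normalized slices of $u$ obtained by freezing the other variables, multiply by $r_{I^c}^2$ and integrate. The result is
\begin{equation}\label{eq:slice}
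\frac1\pi\sum_{i\in I}\irn|\nabla_{x_i}u|^2+h(u)-h(r_{I^c})-d\,|I|\;\geq\;a(d,|I|).
\end{equation}
All entropies are finite, because the functions are bounded and compactly supported. Recall also that $h(u)\leq\sum_Jh(r_J)$ when $J$ runs over the blocks of a partition.

If $u\in X^H$, we add \eqref{eq:slice} over the two blocks of $H$ and obtain $F(u)\geq a(d,m)+a(d,N-m)$. This completes $(a)$. If $u\in X^{\SN}$, we add \eqref{eq:slice} over the $N$ sets $I$ with $N-1$ elements and obtain $(N-1)F(u)\geq N\,a(d,N-1)$. This is $(c)$.
\end{proof}

It is convenient to measure the gain over separated particles by
$$\gamma(d,N):=\log N!-a(d,N).$$
By Lemma \ref{lem:properties}, it is superadditive in $N$ and nondecreasing in $d$. Since $\gamma(d,1)=0$, Fekete's lemma shows that
\begin{equation}\label{eq:fekete}
\gamma_d:=\lim_{N\to\infty}\frac{\gamma(d,N)}N\in[0,\infty]
\end{equation}
exists.

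We now relate the two problems. The passage from the Sobolev inequality to the logarithmic one by Jensen's inequality is classical; see \cite{bp}. The converse passage by truncation is due to Bakry, Coulhon, Ledoux and Saloff-Coste \cite{bcls}. As the constants are raised to the power $n/2$, we need a version that loses only a factor $1+O(1/n)$. We obtain it by localizing $\log u^2$ to intervals of length $2\sqrt n$.

\begin{theorem}\label{thm:comparison}
There is an absolute constant $c_0$ such that, for $n\geq3$ and every Young subgroup $H$,
\begin{equation}\label{eq:comparison}
0\leq a(H)+\frac n2\log\frac{\pi en}2-\log\mu(H)\leq c_0 .
\end{equation}
\end{theorem}

\begin{proof}
Set $\Lambda:=\frac{\pi en}2e^{2a(H)/n}$ and $\kappa:=\frac2{n-2}$. Note that $p=2+2\kappa$ and $\kappa(1-\frac2n)=\frac2n$.

If $u\in X^H$, Jensen's inequality for the probability measure $u^2dx$ gives $\irn|u|^p\geq e^{-\kappa h(u)}$. Hence $Q(u)\leq e^{2h(u)/n}\irn|\nabla u|^2$. By \eqref{eq:scaled}, $\mu(H)\leq\Lambda^{n/2}$, which is the first inequality.

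For the second one, we write \eqref{eq:scaled} in homogeneous form. If $v\neq0$ is Lipschitz, compactly supported and $H$-antisymmetric, and $m:=\irn v^2$, then
\begin{equation}\label{eq:homogeneous}
\irn|\nabla v|^2\geq\Lambda\,m^{1-\frac2n}\exp\Big(\frac2{nm}\irn v^2\log v^2\Big).
\end{equation}
Let $L:=\sqrt n$. For $k\in\Z$ define
$$\chi_k(t):=\cos\frac{\pi(t-kL)}{2L}\quad\text{if }|t-kL|\leq L,\qquad\chi_k(t):=0\quad\text{otherwise}.$$
At most two of these functions are nonzero at any point. Moreover, almost everywhere,
$$\sum_k\chi_k^2=1,\qquad\sum_k\chi_k\chi_k'=0,\qquad\sum_k(\chi_k')^2=\frac{\pi^2}{4n}.$$

Let $u$ be smooth, compactly supported and $H$-antisymmetric, with $\irn|u|^p=1$. Put $s:=\log u^2$ and $v_k:=u\,\chi_k(s)$, with $v_k:=0$ where $u=0$. Each $v_k$ is an odd Lipschitz function of $u$, so it is $H$-antisymmetric. As $\nabla v_k=(\chi_k(s)+2\chi_k'(s))\nabla u$ almost everywhere,
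\begin{equation}\label{eq:ims}
\sum_k\irn|\nabla v_k|^2=\Big(1+\frac{\pi^2}n\Big)Q(u).
\end{equation}
From now on we discard the indices with $v_k=0$. Let $m_k:=\irn v_k^2$, let $E_k$ denote the expectation with respect to $m_k^{-1}v_k^2\,dx$, and set
$$M_k:=\irn\chi_k(s)^2|u|^p=m_kE_k(e^{\kappa s}),\qquad b_k:=-E_k\big(\log\chi_k(s)^2\big)\geq0 .$$
Then $\sum_kM_k=1$, and \eqref{eq:homogeneous} becomes
$$\irn|\nabla v_k|^2\geq\Lambda\,\big(m_ke^{\kappa E_k(s)}\big)^{1-\frac2n}e^{-2b_k/n}.$$

Where $v_k\neq0$, the function $s$ takes values in an interval of length $2L$. For such a random variable, Hoeffding's lemma \cite{hoeffding} gives $E_k(e^{\kappa s})\leq\exp(\kappa E_k(s)+\kappa^2L^2/2)$. Since $M_k\leq1$ and $(1-\frac2n)\kappa^2L^2/2=\kappa$, we obtain
\begin{equation}\label{eq:piece}
\irn|\nabla v_k|^2\geq\Lambda\,e^{-\kappa}M_k\,e^{-2b_k/n}.
\end{equation}
Where $v_k\neq0$ we also have $M_k/m_k\leq e^{2\kappa L}e^{\kappa s}$. Consequently,
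$$\sum_kM_kb_k\leq e^{2\kappa L}\irn|u|^p\sum_k\chi_k(s)^2\log\frac1{\chi_k(s)^2}\leq e^{2\kappa L}\log2 .$$
We sum \eqref{eq:piece} over $k$, and use \eqref{eq:ims} and Jensen's inequality with the weights $M_k$. This gives
$$\Big(1+\frac{\pi^2}n\Big)Q(u)\geq\Lambda\exp\Big(-\kappa-\frac2n\,e^{2\kappa L}\log2\Big).$$
Taking the infimum over $u$, we conclude that
$$\frac n2\log\Lambda-\log\mu(H)\leq\frac{\pi^2}2+\frac n{n-2}+e^{4\sqrt n/(n-2)}\log2 .$$
The right-hand side is bounded for $n\geq3$.
\end{proof}

Subtracting \eqref{eq:comparison} for $H=\{1\}$ from \eqref{eq:comparison} for $H=\SN$ yields
\begin{equation}\label{eq:dictionary}
\Big|\frac n2\log\frac{S(d,N)}{S_n}-a(d,N)\Big|=\Big|\frac n2\log\sigma(d,N)+\gamma(d,N)\Big|\leq c_0 .
\end{equation}

\section{Energy estimates}\label{sec:estimates}

We start with an upper bound for the gain. It uses the interpolation argument of Davies and Simon \cite{ds}, which derives logarithmic Sobolev inequalities from heat kernel bounds.

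\begin{lemma}\label{lem:heat}
$\gamma(d,N)\leq(1-\log2)\,n$ for all $d,N\geq1$.
\end{lemma}

\begin{proof}
Let $G_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and let $\Pi$ be the orthogonal projection of $L^2(\rn)$ onto the antisymmetric functions. For each $x\in\rn$,
$$\|\Pi\,G_t(x-\cdot)\|_2^2=\frac1{N!}\sum_{g\in\SN}\sgn(g)\,G_{2t}(x-gx)=\frac{(8\pi t)^{-n/2}}{N!}\det\big(e^{-|x_i-x_j|^2/8t}\big)_{i,j}.$$
The last matrix is positive semidefinite with unit diagonal. By Hadamard's inequality its determinant is at most $1$. Fix $t:=\frac1{2\pi}$. For every complex-valued antisymmetric $f\in L^2(\rn)$ we get
\begin{equation}\label{eq:ultra}
\|e^{t\Delta}f\|_\infty\leq A\,\|f\|_2,\qquad A:=(2^nN!)^{-1/2}.
\end{equation}

Given $u\in X^{\SN}$, consider
$$\Phi(z):=\irn(e^{zt\Delta}u)\;u|u|^z,\qquad0\leq\operatorname{Re}z\leq1 .$$
This function is bounded and continuous, and it is analytic in the open strip. If $\operatorname{Re}z=0$, then $|\Phi(z)|\leq1$ by the Cauchy--Schwarz inequality. If $z=1+iy$, we apply \eqref{eq:ultra} to $f=e^{iyt\Delta}u$ and find $|\Phi(z)|\leq A$. The three lines theorem gives $\Phi(\theta)\leq A^\theta$ for $0\leq\theta\leq1$, with equality at $\theta=0$.

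As $\theta\downarrow0$, we have $\theta^{-1}(e^{\theta t\Delta}u-u)\to t\Delta u$ in $H^{-1}(\rn)$ and $u|u|^\theta\to u$ in $H^1(\rn)$. So $\Phi$ has a right derivative at $0$, and
$$-t\irn|\nabla u|^2-\frac12h(u)=\Phi'(0)\leq\log A .$$
This says that $F(u)\geq\log N!-(1-\log2)\,n$.
\end{proof}

Our test functions for the opposite bound come from the torus $\T^d:=\R^d/\Z^d$. Given $R\geq1$, let
$$E:=\{k\in\Z^d:|k|\leq R\},\qquad N:=\#E,\qquad K(y):=\sum_{k\in E}e^{2\pi ik\cdot y}.$$
Since $E=-E$, the span of these exponentials has a real orthonormal basis $\varphi_1,\ldots,\varphi_N$, and $K(y-y')=\sum_i\varphi_i(y)\varphi_i(y')$. Define
$$\Psi(x):=\frac1{\sqrt{N!}}\det\big(\varphi_i(x_j)\big)_{i,j}.$$
Then $\Psi^2$ is a symmetric probability density on $\T^n$. By the standard formula for Slater determinants, its marginal in $m$ of the points is
\begin{equation}\label{eq:marginals}
\rho_m(x_1,\ldots,x_m)=\frac{(N-m)!}{N!}\det\big(K(x_i-x_j)\big)_{i,j\leq m}.
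\end{equation}
In particular, $\rho_1=1$ and $\rho_2(x_1,x_2)=q(x_1-x_2)$, where
$$q:=\frac N{N-1}(1-W),\qquad W:=\frac{K^2}{N^2}\in[0,1],\qquad\int_{\T^d}W=\frac1N .$$

The right-hand side of the next inequality is the two-body term in the entropy expansion of Nettleton and Green \cite{ng}. For the density $\Psi^2$ it is a true lower bound.

\begin{lemma}\label{lem:entropy}
$\displaystyle\int_{\T^n}\Psi^2\log\Psi^2\geq\binom N2\int_{\T^d}q\log q$.
\end{lemma}

\begin{proof}
We first show that, for every bounded $f\geq0$ and $1\leq m\leq N$,
\begin{equation}\label{eq:maclaurin}
\int_{\T^{dm}}\rho_m\prod_{j=1}^mf(x_j)\leq\Big(\int_{\T^d}f\Big)^m.
\end{equation}
An orthogonal change of basis does not affect $K$. So we may assume that the matrix $(\int f\varphi_i\varphi_j)_{i,j}$ is diagonal. Its diagonal entries $\lambda_i$ are nonnegative, and their mean is $\int f$ because $K(0)=N$. By the Cauchy--Binet formula, the determinant in \eqref{eq:marginals} is the sum of the squares of $\det(\varphi_i(x_j))_{i\in I,\,j\leq m}$ over all $I$ with $|I|=m$. Integrating, we see that the left-hand side of \eqref{eq:maclaurin} equals
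$$\binom Nm^{-1}\sum_{|I|=m}\ \prod_{i\in I}\lambda_i .$$
By Maclaurin's inequality \cite[Theorem 52]{hlp}, this is at most the $m$-th power of the mean of the $\lambda_i$. This proves \eqref{eq:maclaurin}.

For $1\leq m<N$ set
$$r(x_1,\ldots,x_{m+1}):=\rho_m(x_1,\ldots,x_m)\prod_{j=1}^mq(x_{m+1}-x_j).$$
This function is positive almost everywhere. Applying \eqref{eq:maclaurin} with $f=q(x_{m+1}-\cdot)$ shows that $\int r\leq1$. Jensen's inequality then gives $\int\rho_{m+1}\log(\rho_{m+1}/r)\geq0$, that is,
$$\int\rho_{m+1}\log\rho_{m+1}\geq\int\rho_m\log\rho_m+m\int q\log q .$$
It remains to sum over $m$, recalling that $\rho_1=1$ and $\rho_N=\Psi^2$.
\end{proof}

Let $B$ be the unit ball in $\R^d$, and set
$$\beta_d:=\frac d2\log\frac{e(d+2)}8-\log\Gamma\Big(\frac d2+1\Big)-1,\qquad\theta_d:=\frac1{|B|^3}\int_{\R^d}|B\cap(B+\xi)|^2\,d\xi .$$

\begin{lemma}\label{lem:gas}
$\gamma_d\geq\beta_d+\frac14\theta_d$ for every $d\geq1$. In particular, $\gamma_5>0$.
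\end{lemma}

\begin{proof}
We fix $d$ and let $R\to\infty$. Then $N=(1+o(1))|B|R^d$, and
\begin{equation}\label{eq:kinetic}
\int_{\T^n}|\nabla\Psi|^2=4\pi^2\sum_{k\in E}|k|^2=(1+o(1))\,\frac{4\pi d}{d+2}\,\Gamma\Big(\frac d2+1\Big)^{2/d}N^{1+2/d}.
\end{equation}

We have $(1-W)\log(1-W)\geq-W+\frac12W^2$, and $\log(1+t)\geq t-\frac12t^2$ for $t\geq0$. Therefore
$$\int_{\T^d}q\log q\geq\log\frac N{N-1}-\frac1{N-1}+\frac12\int_{\T^d}W^2\geq\frac12\int_{\T^d}W^2-\frac1{2(N-1)^2}.$$
Moreover, by the convergence of Riemann sums,
$$N\int_{\T^d}W^2=\frac{\#\{(k_1,k_2,k_3)\in E^3:k_1+k_2+k_3\in E\}}{N^3}\to\theta_d .$$
Hence Lemma \ref{lem:entropy} gives
\begin{equation}\label{eq:gasentropy}
\int_{\T^n}\Psi^2\log\Psi^2\geq\Big(\frac{\theta_d}4-o(1)\Big)N.
\end{equation}

We transfer $\Psi$ to $\rn$ with a periodic partition of unity. Given $\delta>0$, fix a compactly supported Lipschitz function $\eta:\R^d\to[0,1]$ such that
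$$\sum_{k\in\Z^d}\eta(y+k)^2=1\quad\text{for all }y,\qquad-\int_{\R^d}\eta^2\log\eta^2\leq\delta .$$
For instance, take a product of functions of one variable that equal $1$ on $[t,1-t]$ and have sine and cosine transitions on $[-t,t]$ and $[1-t,1+t]$, with $t$ small. Set
$$u(x):=\Psi(x)\prod_{i=1}^N\eta(x_i).$$
We split the integrals over $\rn$ into unit cubes and use that $\rho_1=1$ and $\sum_k(\eta\nabla\eta)(\cdot+k)=0$. This shows that $u\in X^{\SN}$ and
$$\irn|\nabla u|^2=\int_{\T^n}|\nabla\Psi|^2+N\int_{\R^d}|\nabla\eta|^2,\qquad h(u)\leq-\int_{\T^n}\Psi^2\log\Psi^2+\delta N .$$
Inserting \eqref{eq:kinetic} and \eqref{eq:gasentropy} into \eqref{eq:scaled}, we obtain
$$\frac{a(d,N)}N\leq\log N-1-\beta_d-\frac{\theta_d}4+\delta+o(1).$$
Since $\frac1N\log N!=\log N-1+o(1)$ and the limit \eqref{eq:fekete} exists, the first claim follows on letting $\delta\to0$.

Let $d=5$. If $|\xi|=2t\leq2$, then
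$$\frac{|B\cap(B+\xi)|}{|B|}=\frac{15}8\int_t^1(1-\tau^2)^2\,d\tau=1-\frac{15}8t+\frac54t^3-\frac38t^5 .$$
Hence,
\begin{align*}
\theta_5&=160\int_0^1t^4\Big(1-\frac{15}8t+\frac54t^3-\frac38t^5\Big)^2dt\\
&=32-100+\frac{1125}{14}+50-\frac{250}3-12+\frac{475}{11}-\frac{150}{13}+\frac32=\frac{502}{3003}.
\end{align*}
Thus $\frac14\theta_5>0.041$, whereas
$$\beta_5=\frac32+\frac52\log\frac78-\log\frac{15\sqrt\pi}8>-0.035 .$$
It follows that $\gamma_5>0.006$.
\end{proof}

\section{Asymptotics and minimizers}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(i)$: By Lemma \ref{lem:heat}, $\gamma_d$ is finite. From \eqref{eq:fekete} and \eqref{eq:dictionary} we get
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\sigma(d,N)=e^{-2\gamma_d/d}.
\end{equation}
Theorem \ref{thm:comparison} with $H=\{1\}$ shows that $S_n=(1+o(1))\frac{\pi en}2$. Stirling's formula gives $(N!)^{2/n}=(1+o(1))(N/e)^{2/d}$. These facts yield the stated limit of $S(d,N)/N^{1+2/d}$.

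$(ii)$: By Lemma \ref{lem:gas} there is $N_0$ such that $\gamma(5,N)>c_0$ for all $N\geq N_0$. If $d\geq5$, then $\gamma(d,N)\geq\gamma(5,N)$ by Lemma \ref{lem:properties}$(b)$. So \eqref{eq:dictionary} gives $\sigma(d,N)<1$ for $N\geq N_0$. Likewise $\gamma_d\geq\gamma_5>0$, and \eqref{eq:limit} gives $\sigma_d<1$.

$(iii)$: Lemma \ref{lem:heat} and \eqref{eq:dictionary} yield
$$\sigma(d,N)\geq\exp\Big(-2(1-\log2)-\frac{2c_0}n\Big)=\frac4{e^2}\,e^{-2c_0/n}.$$
By Stirling's formula, $\beta_d=(1-\log2)\,d-\frac12\log(\pi d)+o(1)$ as $d\to\infty$. Lemma \ref{lem:gas} and \eqref{eq:limit} now show that
$$\frac4{e^2}\leq\sigma_d\leq e^{-2\beta_d/d}=\frac4{e^2}\exp\Big(\frac{\log(\pi d)+o(1)}d\Big),$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attained}]
Fix $d\geq2$ and $j\geq1$. Set $M:=\binom{d+j}j$ and $\alpha_N:=a(d,N)/N$. By Lemma \ref{lem:properties}$(c)$ the sequence $(\alpha_N)$ is nondecreasing, and $\alpha_1=0$. We call $N\geq2$ \emph{regular} if
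\begin{equation}\label{eq:regular}
\alpha_N-\alpha_k\leq\frac15\log\frac Nk\qquad\text{for all }1\leq k<N.
\end{equation}

\underline{Step 1}: If $N$ is regular and $N>e^{2c_0}$, then $S(d,N)$ is attained.

Let $H$ have two blocks, of sizes $m\leq N/2$ and $N-m$. We use the elementary inequalities
$$(N-m)\log\frac N{N-m}\leq m\leq\frac32\,m\log\frac Nm,\qquad\Big(\frac Nm\Big)^m\leq\binom Nm .$$
Together with Lemma \ref{lem:properties}$(a)$ and \eqref{eq:regular}, they give
$$a(d,N)-a(H)=m(\alpha_N-\alpha_m)+(N-m)(\alpha_N-\alpha_{N-m})\leq\frac m2\log\frac Nm\leq\frac12\log\binom Nm .$$
By Theorem \ref{thm:comparison},
$$\log\frac{[\SN:H]\,\mu(H)}{\mu(\SN)}\geq\log\binom Nm+a(H)-a(d,N)-c_0\geq\frac12\log N-c_0>0 .$$
So \eqref{eq:binding} holds, and Theorem \ref{thm:minimizing} applies.

\underline{Step 2}: The sum of $1/N$ over the nonregular $N\in[2,M]$ is at most $5\alpha_M$.

Set $y_N:=\alpha_N-\frac15\log N$ and $Y_N:=\min_{k\leq N}y_k$. If $N$ is not regular, then $Y_N=Y_{N-1}$. If $N$ is regular, then $Y_N=y_N$, and the monotonicity of $(\alpha_N)$ gives
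$$Y_{N-1}-Y_N\leq y_{N-1}-y_N\leq\frac15\log\frac N{N-1}.$$
Since $Y_1=0$, summing over $2\leq N\leq M$ we obtain
$$\frac15\log M-\alpha_M=-y_M\leq-Y_M\leq\frac15\sum_{N\leq M\text{ regular}}\log\frac N{N-1}.$$
The sum of $\log\frac N{N-1}$ over all $2\leq N\leq M$ equals $\log M$. So the nonregular $N$ contribute at most $5\alpha_M$ to it. As $\frac1N\leq\log\frac N{N-1}$, the claim follows.

\underline{Step 3}: $\alpha_M\leq4j+c_0$.

There are exactly $M$ monomials $P_1,\ldots,P_M$ of degree at most $j$ on $\R^d$. They are linearly independent, so $\det(P_k(x_i))_{i,k}$ is a nonzero antisymmetric polynomial on $\R^{dM}$. Its degree is at most $\ell:=jM$. With $n=dM$, Lemma \ref{lem:upper}$(b)$ and \eqref{eq:dictionary} yield
$$a(d,M)\leq\ell+\frac{n\ell}{n-2}+c_0\leq4jM+c_0 .$$

By Step 1, every $N\in\mathcal E_d$ is either nonregular or at most $e^{2c_0}$. Steps 2 and 3 then give
$$\sum_{N\in\mathcal E_d,\ N\leq M}\frac1N\leq5(4j+c_0)+2c_0\leq(20+7c_0)\,j ,$$
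which proves the theorem.
\end{proof}

\end{document}
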